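\documentclass{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\g}[2]{\langle #1,#2\rangle}
\newcommand{\Q}{\mathbb Q^{n+1}_c}
\newcommand{\Rn}{\mathbb R^{n+1}}
\newcommand{\nb}{\overline{\nabla}}
\newcommand{\tr}{\operatorname{trace}}
\newcommand{\inte}{\operatorname{int}}
\newcommand{\dist}{\operatorname{dist}}

\begin{document}

\title[Min-Oo's conjecture for immersed hypersurfaces]
{Min-Oo's conjecture for immersed hypersurfaces in Euclidean and hyperbolic spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Min-Oo conjectured that a compact $n$-manifold with scalar curvature at least $n(n-1)$, whose boundary is a totally geodesic unit sphere, is a hemisphere. For abstract manifolds this is false when $n\geq3$. For hypersurfaces of Euclidean and hyperbolic spaces, Huang and Wu proved it under a global condition on the position of the hypersurface. We prove it for all immersed hypersurfaces of these spaces, under the original intrinsic hypotheses alone, together with its version for smaller geodesic balls. The main step shows that a hypersurface with positive first Newton transformation and planar boundary bounds an immersed domain, once its flat base is added. We also show, in every dimension $n\geq3$, that the statement fails for convex Euclidean hypersurfaces if the boundary is only assumed to be mean convex.
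\end{abstract}

\maketitle

\section{Introduction}

A classical question in Riemannian geometry asks to what extent a domain of constant curvature is determined by its boundary and by a lower bound for its scalar curvature. For the Euclidean ball, rigidity follows from the positive mass theorem \cite{Mi,ST}. For the hemisphere, Min-Oo \cite{MO} proposed the following statement: a compact connected manifold $M^n$ with scalar curvature $R\geq n(n-1)$, whose boundary is totally geodesic and isometric to the unit sphere $\mathbb S^{n-1}$, is isometric to $\mathbb S^n_+$.

When $n=2$ this is a theorem of Toponogov \cite{To}. In higher dimensions, Hang and Wang proved it for metrics conformal to the round one \cite{HW1} and under the hypothesis $\mathrm{Ric}\geq n-1$ \cite{HW2}. Other partial answers are due to Eichmair \cite{Ei} and to Barbosa, Cavalcante and Espinar \cite{BCE}. However, Brendle, Marques and Neves \cite{BMN} constructed counterexamples for every $n\geq3$. They first produce a metric with $R>n(n-1)$ and round mean convex boundary, and then deform it to make the boundary totally geodesic.

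It is natural to ask whether a counterexample can be a hypersurface of Euclidean or hyperbolic space. The closest result is that of Huang and Wu \cite{HuW}, who proved the conjecture for hypersurfaces $M$ satisfying their \emph{incorporation condition}. In $\Rn$ this condition says that $\partial M$ is a topological sphere in a horizontal hyperplane, that it encloses a unit ball of that hyperplane, and that $M$ misses the solid half-cylinder above the ball. The hyperbolic version is similar. The last requirement is a restriction on the whole of $M$, and no boundary datum ensures it in advance. Its role is to guarantee that a moving sphere first touches $M$ from the correct side. To our knowledge, the question has remained open without this condition, even for embedded hypersurfaces.

In this paper we answer it. Let $\Q$ be the complete simply connected space of constant curvature $c\leq0$. Our main result is the following (Theorem~\ref{minoo} and Corollary~\ref{corminoo}):

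\medskip
{\it Let $M^n$, $n\geq3$, be a compact connected Riemannian manifold with $R\geq n(n-1)$, whose boundary is totally geodesic and isometric to $\mathbb S^{n-1}$. Then every isometric immersion of $M$ into $\Q$ is an embedding onto a round hemisphere of curvature one.}
\medskip

Nothing is assumed about the topology of $M$, its self-intersections, or the way in which its boundary is immersed. The same rigidity holds for all geodesic balls of $\mathbb S^n$ of radius less than $\pi/2$. Our method also removes the half-cylinder condition from the scalar curvature theorem of Huang and Wu for planar boundaries. In Euclidean space the result reads as follows (Theorem~\ref{inradius}):

\medskip
{\it Let $M^n$ be a compact connected immersed hypersurface of $\Rn$ with $R\geq n(n-1)$, whose boundary is connected and bounds a domain $D$ of a hyperplane. Then the inradius of $D$ is at most $1$, with equality only if $M$ is a unit hemisphere.}
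\medskip

The proofs in \cite{HuW} use the scalar curvature only to bound the mean curvature. We use a second consequence of the hypothesis, the positivity of the first Newton transformation $T_1$. By a formula of Al\'\i as, de Lira and Malacarne \cite{ALM}, it makes $M$ transverse to the hyperplane of its boundary. In the interior it yields a domain in which the moving sphere can travel (Theorem~\ref{filling}):

\medskip
{\it Let $M$ be a compact immersed hypersurface of $\Q$ with $T_1>0$, whose boundary is connected and bounds a domain $D$ of a totally geodesic hyperplane. Then $M\cup D$ bounds a compact immersed $(n+1)$-manifold, and the normal of $M$ points out of it.}
\medskip

For closed hypersurfaces of $\Rn$, such a filling was recently constructed by You and Zhang \cite{YZ} in their solution of Yau's problem on constant scalar curvature; see also \cite{Li}, which treats closed hypersurfaces of space forms without a filling. The idea of sweeping by hyperplanes goes back to Gromov \cite{Gr}, and we take from \cite{YZ} the device of completing a partial filling to a covering. In place of collar estimates and general position we use an elementary local lemma (Lemma~\ref{local}). It covers at once degenerate multiple points, the flat base, the edge along $\partial M$ and the hyperbolic case.

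Finally, we show that the first step of the construction in \cite{BMN}, unlike the second, can be carried out among hypersurfaces (Theorem~\ref{example}):

\medskip
{\it For every $n\geq3$ there are strictly convex embedded discs in $\Rn$, arbitrarily close to the unit hemisphere, with $R>n(n-1)$ and with strictly mean convex boundary isometric to $\mathbb S^{n-1}$.}
\medskip

Thus the two usual forms of the conjecture, both false for abstract manifolds, have different answers for hypersurfaces.

\section{Preliminaries}

Throughout, $M^n$ is a compact connected smooth manifold with nonempty boundary, $n\geq2$, and $\psi:M\to\Q$ is a smooth immersion, where $c\leq0$. Given a unit normal field $N$, we define the shape operator by $Av=\nb_vN$, so that spheres have $A>0$ for the outward normal. We write $H=\frac1n\tr A$. The first Newton transformation is $T_1=nHI-A$. For a unit tangent vector $v$,
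\begin{equation}\label{newton}
\g{T_1v}{v}=\text{trace of the second fundamental form on }v^\perp .
\end{equation}
Hence, if $T_1>0$, the second fundamental form has positive trace on $T_qM$ and on each of its hyperplanes. In particular, at least two principal curvatures are positive.

Put $\lambda=\sqrt{1-c}$. Let $a$ be the radius of the geodesic spheres of $\Q$ with principal curvatures $\lambda$. Thus $a=1$ if $c=0$, and $\sinh(\sqrt{-c}\,a)=\sqrt{-c}$ if $c<0$. These spheres are isometric to $\mathbb S^n$. The Gauss equation gives
\[
n^2H^2-|A|^2=R-n(n-1)c .
\]
Suppose that $R\geq n(n-1)$. Since $|A|^2\geq nH^2$, we get $H^2\geq\lambda^2$ and $n|H|>|A|$. The mean curvature vector never vanishes, so it determines a global unit normal. This proves the following.

\begin{lemma}\label{elliptic}
If $R\geq n(n-1)$, there is a unit normal field $N$ on $M$ for which $H\geq\lambda$ and $T_1>0$.
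\end{lemma}

When $c<0$ we use the Klein model. In all cases $\Q$ is then an open convex subset of $\Rn$, and its geodesics are straight segments up to parametrization.

\section{The configuration along a planar boundary}\label{config}

Let $P\subset\Q$ be a totally geodesic hyperplane, and let $D\subset P$ be a compact smooth domain with connected boundary $\Gamma$. We say that $M$ has \emph{base} $D$ if $\psi$ maps $\partial M$ diffeomorphically onto $\Gamma$. The interior of $M$ may meet $P$ anywhere. In Sections~\ref{config}--\ref{estimating} we consider this configuration, with $T_1>0$.

Let $\nu$ be the outward conormal of $M$, $\eta$ the outward conormal of $D$, and $\xi$ a unit normal of $P$. Along $\Gamma$ we have $N=\g N\eta\eta+\g N\xi\xi$, and $\xi$ is parallel. By \eqref{newton},
\begin{equation}\label{bdry}
\g{T_1\nu}{\nu}=\g N\eta\,\tr A_\Gamma ,
\end{equation}
where $A_\Gamma v=\nb_v\eta$. Up to conventions, this is the case $r=1$ of the boundary formula for $T_r$ in \cite{ALM}. Neither factor on the right of \eqref{bdry} can vanish. The second is positive at a point of $\Gamma$ farthest from a given point of $P$, and $\Gamma$ is connected. Since also $|\g\nu\xi|=|\g N\eta|$, we have obtained the following.

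\begin{lemma}\label{transverse}
Along $\partial M$ we have $\g N\eta>0$, and $M$ is transverse to $P$.
\end{lemma}

Choose the model so that $P$ is given by $t=0$, where $t$ is the last coordinate of $\Rn$. By Lemma~\ref{transverse}, we may assume that $t\circ\psi>0$ at the interior points of $M$ near $\partial M$. Glue $M$ to $D$ along $\Gamma$. This gives a closed topological manifold $\widehat M$, and $\psi$ extends to a locally injective map $\psi:\widehat M\to\Rn$.

For $q\in M$, let $d_q$ be the signed distance to the image of a small neighbourhood of $q$, increasing in the direction of $N$. If $q\in\partial M$, we first extend that neighbourhood smoothly past the boundary. Near $\psi(q)$ define
\[
\phi_q=\begin{cases}
d_q & \text{if } q\in\inte M,\\
-t & \text{if } q\in\inte D,\\
\max\{d_q,-t\} & \text{if } q\in\Gamma .
\end{cases}
\]
Then $\psi$ maps a neighbourhood of $q$ in $\widehat M$ homeomorphically onto $\{\phi_q=0\}$. In the third case this uses Lemma~\ref{transverse}, which shows that $D$ is given locally by $t=0$, $d_q\leq0$. We call $\{\phi_q\leq0\}$ the \emph{inner side} and $\{\phi_q\geq0\}$ the \emph{outer side} at $q$. The sides defined at nearby points of $\widehat M$ agree locally.

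\section{Outer sides below a horizontal hyperplane}

In this section and the next, balls are open Euclidean balls. Fix $z\in\Rn$ and put $T=t(z)$. For a set $X$, write $X^-=X\cap\{t<T\}$. The set $\psi^{-1}(z)=\{q_1,\ldots,q_k\}$ is finite, possibly empty. Put $\phi_i=\phi_{q_i}$. If $B$ is a small enough ball centered at $z$, then $\psi^{-1}(B)$ is the disjoint union of $k$ open sets, which $\psi$ maps homeomorphically onto the sets $B\cap\{\phi_i=0\}$. We call such a ball \emph{small}, and we put
\[
I_i=B\cap\{\phi_i\leq0\},\qquad E_i=B\cap\{\phi_i\geq0\}.
\]

\begin{lemma}\label{local}
Let $B$ be a small ball centered at $z$.
\begin{itemize}
\item[(a)] There is a concentric ball $B'\subset B$ such that, for each $i$, the set $(E_i\cap B')^-$ lies in a single connected component of $E_i^-$.
\item[(b)] For all $i$ and $j$, possibly equal, $z$ is in the closure of $(E_i\cap E_j)^-$.
\end{itemize}
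\end{lemma}

\begin{proof}
If $q_i\in D$, then $T=0$ and $E_i^-=B^-$. So it suffices to consider points of $\inte M$. Translate the coordinates so that $z=0$. Straight lines are reparametrized geodesics. Hence the Euclidean Hessian of $\phi_i$ at $0$ agrees with the second fundamental form on $\ker d\phi_i=T_{q_i}M$.

(a) Suppose first that $d\phi_i(0)$ is not a positive multiple of $dt$. Then there is a vector $w$ with $d\phi_i(w)>0$ near $0$ and $dt(w)<0$. Fix a small $\delta>0$, and take $B'$ much smaller. For $x\in(E_i\cap B')^-$, the segment from $x$ to $x+\delta w$ lies in $E_i^-$. It ends in the connected set $\delta w+(B')^-$. This set also lies in $E_i^-$, because $\phi_i(\delta w)>0$.

In the remaining case $T_{q_i}M$ is horizontal. Since two principal curvatures are positive, there is a horizontal $2$-plane $\Pi$ on which the Hessian of $\phi_i$ is positive definite at all points near $0$. Let $\Lambda\subset\Pi$ be a circle of small radius $\delta$ about $0$, so that $\phi_i>0$ on $\Lambda$. Take $B'$ much smaller. Given $x\in(E_i\cap B')^-$, choose a Euclidean unit vector $w\in\Pi$ with $d\phi_i(x)w\geq0$. By convexity, the segment from $x$ to $x+\delta w$ lies in $E_i^-$. It ends in the connected set $\Lambda+(B')^-\subset E_i^-$.

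(b) By continuity, it is enough to find points of the horizontal hyperplane through $0$, arbitrarily close to $0$, at which $\phi_i>0$ and $\phi_j>0$. On that hyperplane write
\[
\phi_i(x)=\ell_i(x)+\tfrac12Q_i(x)+o(|x|^2),
\]
with $\ell_i$ linear and $Q_i$ quadratic. The space $\ker\ell_i$ is either $T_{q_i}M$ or a hyperplane in it. By \eqref{newton}, $Q_i$ has positive trace on $\ker\ell_i$ with respect to the ambient metric at $z$. The same holds for $j$, and we may multiply $\phi_j$ by a positive constant. Up to exchanging $i$ and $j$, there are four cases.
\begin{itemize}
\item Both linear forms are nonzero, and they are not negative multiples of each other. Move in a direction on which both are positive.
\item After scaling, $\ell_j=-\ell_i\neq0$. Choose $w\in\ker\ell_i$ with $Q_i(w)+Q_j(w)>0$, and a horizontal $v$ with $\ell_i(v)=\frac14(Q_j(w)-Q_i(w))$. At $sw+s^2v$, both functions equal $\frac14s^2(Q_i(w)+Q_j(w))+o(s^2)$.
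\item $\ell_i=0\neq\ell_j$. The cone $\{Q_i>0\}$ is open, symmetric and nonempty, so it contains a vector $w$ with $\ell_j(w)>0$. Move in this direction.
\item $\ell_i=\ell_j=0$. After scaling, $Q_i-Q_j$ is traceless. Hence it vanishes on every vector of some orthonormal basis. One of these vectors satisfies $Q_j(w)=Q_i(w)>0$, and we move in its direction.\qedhere
\end{itemize}
\end{proof}

\section{A filling theorem}

\begin{definition}\label{deffill}
Let $U\subset\Rn$ be open. A \emph{filling over} $U$ consists of a Hausdorff topological manifold $W$, possibly empty, with boundary $\partial W=\psi^{-1}(U)$, and a proper continuous extension $\pi:W\to U$ of $\psi$ with the following property. For each $w\in W$ and each sufficiently small ball $V$ about $\pi(w)$, the map $\pi$ sends an open neighbourhood $W_V$ of $w$ homeomorphically onto $V$ if $w\notin\partial W$, and onto $V\cap\{\phi_w\leq0\}$ if $w\in\partial W$.

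An \emph{isomorphism} of fillings is a homeomorphism that commutes with the projections and is the identity on the boundary.
\end{definition}

The set $W_V$ is the image of a continuous section of $\pi$ over a relatively closed subset of $V$. Therefore
\begin{equation}\label{clopen}
W_V\ \text{is open and closed in}\ \pi^{-1}(V).
\end{equation}
Note also that $\pi$ is a finite covering over each component of $U\setminus\psi(\widehat M)$.

Over a small ball $B$, the disjoint union of $I_1,\ldots,I_k$ and finitely many copies of $B$ is a filling, which we call \emph{standard}. Now let $W$ be any filling over a convex open set $U\subset B$. As in \cite{YZ}, we complete it by attaching a copy of each $E_i\cap U$ along the corresponding part of $\partial W$. The attached sets are pairwise disjoint in the resulting Hausdorff space $W^+$. The projection $W^+\to U$ is a proper local homeomorphism, hence a trivial finite covering. Isomorphisms of fillings correspond exactly to isomorphisms of these coverings that are the identity on the attached sets. In particular:
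\begin{equation}\label{unique}
\begin{gathered}
\text{two isomorphisms over $U$ that agree over}\\
\text{a nonempty open subset of $U$ are equal.}
\end{gathered}
\end{equation}

\begin{lemma}\label{extend}
Let $z\in\Rn$ and $T=t(z)$.
\begin{itemize}
\item[(a)] Let $W$ be a filling over $\{t<T\}$. For some small ball $B'$ about $z$, its restriction to $(B')^-$ is isomorphic to the restriction of a standard filling over $B'$.
\item[(b)] Given two fillings over a small ball $B$ about $z$, every isomorphism between them over $B^-$ extends over a smaller concentric ball.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Take $B'\subset B$ as in Lemma~\ref{local}, and complete $W$ over $B^-$. By that lemma, the attached copy of $(E_i\cap B')^-$ is nonempty and lies in a single sheet of $W^+$. For $i\neq j$ these copies are disjoint while their projections meet, so they lie in different sheets. We recover $W$ over $(B')^-$ by deleting $\{\phi_i>0\}$ from the sheet corresponding to $i$, for each $i$. The result is the restriction of a standard filling.

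(b) Complete both fillings over $B$. The induced isomorphism of coverings over $B^-$ extends to an isomorphism $\Theta$ over $B$. The attached copies of $E_i$ define sections $e_i$ and $e_i'$ of the two coverings over $E_i$. We have $\Theta\circ e_i=e_i'$ on $E_i^-$, and this set accumulates at $z$ by Lemma~\ref{local}(b). Hence the equality holds at $z$, and so on a neighbourhood of $z$ in $E_i$. Thus $\Theta$ restricts to an isomorphism of fillings near $z$.
\end{proof}

\begin{theorem}\label{filling}
Let $\psi:M\to\Q$ have base $D$ and $T_1>0$. Then there is a compact filling $W$ over $\Rn$, and $\pi(W)\subset\Q$.
\end{theorem}

\begin{proof}
Write $U_T=\{t<T\}$ and fix $T_0<\min t\circ\psi$. We consider fillings over $U_T$, $T_0\leq T\leq\infty$, that are empty over $U_{T_0}$. The union of a chain of such fillings, ordered by extension, is again one. By Zorn's lemma, we will reach $T=\infty$ if we show that a filling $W$ over $U_T$, $T<\infty$, extends over some $U_{T+\varepsilon}$.

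Let $Z$ be a closed solid vertical cylinder containing $\psi(\widehat M)$. Outside $Z$, the number of sheets of a filling is constant along vertical segments. Thus $W$ is empty there. By Lemma~\ref{extend}(a), there are finitely many small balls $B_\alpha$ centered on $\{t=T\}$, with fillings $W_\alpha$ over $B_\alpha$ extending the restriction of $W$ to $B_\alpha^-$, such that the concentric balls $B'_\alpha$ of half the radius cover $Z\cap\{t=T\}$. Each $W_\alpha$ is also empty outside $Z$.

The fillings $W_\alpha$ and $W_\beta$ are identified over $(B_\alpha\cap B_\beta)^-$. By Lemma~\ref{extend}(b), this identification extends over a ball about each point of the compact set $\overline{B'_\alpha}\cap\overline{B'_\beta}\cap\{t=T\}$. A nonempty intersection of balls centered on $\{t=T\}$ is convex and meets $U_T$. So, by \eqref{unique}, these extensions agree on overlaps. For small $\varepsilon>0$ we obtain isomorphisms between $W_\alpha$ and $W_\beta$ over $B'_\alpha\cap B'_\beta\cap U_{T+\varepsilon}$. They satisfy the cocycle condition, again by \eqref{unique}.

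After decreasing $\varepsilon$, the sets $U_T$, $B'_\alpha\cap U_{T+\varepsilon}$ and $U_{T+\varepsilon}\setminus Z$ cover $U_{T+\varepsilon}$. Glue $W$, the restrictions of the $W_\alpha$, and the empty filling over these sets. All the conditions in Definition~\ref{deffill}, including the Hausdorff property, are local in the target. Hence the result is a filling over $U_{T+\varepsilon}$.

We thus have a filling over $\Rn$. Over the complement of the convex hull of $\psi(\widehat M)$, which is connected, it is a covering with no sheets. So $\pi(W)$ lies in that convex hull, and $W$ is compact by properness.
\end{proof}

\section{Estimating the base by the scalar curvature}\label{estimating}

We now move a sphere as in \cite{HuW}, but inside $W$. There it can touch $M$ only from the inner side.

Suppose that $D$ contains an open geodesic ball $B\subset P$ with center $o$ and radius $b\leq a$. Let $\gamma$ be the unit speed geodesic through $o$ orthogonal to $P$, pointing towards $t>0$. Denote by $(x,\tau)$ the image of $x\in P$ under the translation of length $\tau$ along $\gamma$. These are global coordinates on $\Q$, and $\tau$ has the sign of $t$. The distance from $(x,\tau)$ to $\gamma$ is $r=\dist(x,o)$, and its distance to $\gamma(s)$ is an increasing function of $r$ and of $|\tau-s|$.

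Let $K_0$ be the closed ball of radius $a$ centered on $\gamma((-\infty,0])$ with $K_0\cap P=\overline B$. Let $K_s$ be its translate by $s$ along $\gamma$. The cap $\partial K_0\cap\{\tau\geq0\}$ is the graph of a continuous function $h$ on $\overline B$, which is positive on $B$ and zero on $\partial B$.

\begin{proposition}\label{comparison}
Let $M$ have base $D\supset B$, with $T_1>0$ and $H\geq\lambda$. Assume one of the following:
\begin{itemize}
\item[(i)] $b=a$;
\item[(ii)] $b<a$, $\Gamma=\partial B$, and $N$ is the outward normal of $K_0$ along $\Gamma$.
\end{itemize}
Then $\psi$ is an embedding onto the cap $\partial K_0\cap\{\tau\geq0\}$.
\end{proposition}

\begin{proof}
Let $W$ be the filling given by Theorem~\ref{filling}.

\emph{Step 1: the first position of contact.} For $x\in B$, lift the curve $\tau\mapsto(x,\tau)$, $\tau\geq0$, to $W$, starting at $x\in D\subset\partial W$. The lift enters the interior of $W$. By compactness it reaches $\partial W$ again at a first time $u(x)\in(0,\infty)$, at a point $q(x)$. Since $\tau>0$ there, $q(x)\in\inte M$. As $\pi$ is a local homeomorphism in the interior, these lifts define a continuous section $\sigma$ of $\pi$ over $\{(x,\tau):x\in B,\ 0\leq\tau<u(x)\}$. Put
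\[
s_0=\inf_B(u-h),\qquad
\mathcal O=\{(x,\tau):x\in B,\ 0<\tau<h(x)+s_0\}.
\]
In case (ii) we have $\g N{\partial_\tau}>0$ along $\Gamma$. So $u(x)\to0$ as $x\to\partial B$, and $s_0\leq0$. In both cases it follows that
\[
\mathcal O=\{\tau>0\}\cap\bigcup_{s\leq s_0}\inte K_s,
\qquad K_{s_0}\cap P\subset\overline B .
\]
The union is a tubular neighbourhood of a geodesic ray, so $\mathcal O$ is convex. Moreover, $\sigma(\mathcal O)$ lies in the interior of $W$.

Let $w$ be in the closure of $\sigma(\mathcal O)$, and let $W_V$ be a neighbourhood of $w$ as in Definition~\ref{deffill}. Since $\mathcal O\cap V$ is connected, \eqref{clopen} gives
\begin{equation}\label{inside}
\sigma(\mathcal O\cap V)\subset W_V .
\end{equation}
Hence $\pi$ is injective on the compact set $\overline{\sigma(\mathcal O)}$. So $\sigma|_{\mathcal O}$ extends to a continuous section $\bar\sigma:\overline{\mathcal O}\to W$. By continuity, $\bar\sigma(x)=x\in D$ for $x\in\overline{\mathcal O}\cap P$.

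Choose $x_k\in B$ with $u(x_k)-h(x_k)\to s_0$. Passing to a subsequence, let $x_k\to x_0$, $u(x_k)\to u_0$ and $q(x_k)\to q_0\in M$. Then $\psi(q_0)$ lies on the sphere $S=\partial K_{s_0}$. If $u_0>0$, then $q_0\in\inte M$. If $u_0=0$, apply \eqref{clopen} at $x_0\in D$ to the short lifted curves from $x_k$ to $q(x_k)$. This gives $q_0=x_0\in\Gamma\cap\partial B$, and so $s_0=0$.

In either case $h(x_k)+s_0>0$ for large $k$. Thus $q(x_k)$ is joined to $\sigma(\mathcal O)$ by lifted arcs whose projections shrink to $\psi(q_0)$. Using \eqref{clopen} once more, we obtain
\begin{equation}\label{contact}
q_0=\bar\sigma(\psi(q_0)).
\end{equation}

\emph{Step 2: the maximum principle.} Let $d$ be the distance to the center of $S$, and put $f=d\circ\psi$. Let $q\in M$ be any point with $\psi(q)\in S\cap\overline{\mathcal O}$ and $q=\bar\sigma(\psi(q))$. Either $\tau(\psi(q))>0$ or $q\in\partial M$. By \eqref{inside}, near $\psi(q)$ the set $\inte K_{s_0}\cap\{\tau>0\}$ lies in $\{\phi_q<0\}$. Therefore $f\geq a=f(q)$ near $q$ in $M$. If $q\in\inte M$, it also follows that $N=\nb d$ at $q$.

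We claim that $N=\nb d$ at $q_0$ also when $q_0\in\partial M$. In case (ii) this is the hypothesis, since $s_0=0$. In case (i) we have $\nb d=\nb r=\eta$ at $\psi(q_0)$, and $\partial_\nu f(q_0)\leq0$. Suppose that this inequality were strict. Since $r\geq a$ on $\Gamma$, we would have $r\circ\psi\geq a$ near $q_0$. This contradicts $r(\psi(q(x_k)))<a$. So $\nabla f(q_0)=0$, that is, $N=\pm\eta$ at $q_0$. Lemma~\ref{transverse} gives the positive sign.

Now work near a point where $f$ has the local minimum $a$ and $N=\nb d$. There $\g N{\nb d}=\sqrt{1-|\nabla f|^2}\geq1-|\nabla f|^2$. Let $\kappa(f)$ be the principal curvature of a sphere of radius $f$, so that $0<\kappa(f)\leq\lambda$. Then
\[
\Delta f=\kappa(f)\,(n-|\nabla f|^2)-nH\g N{\nb d}\leq n\lambda|\nabla f|^2 .
\]
Thus $e^{-n\lambda f}$ is subharmonic, and it has a local maximum with vanishing gradient. By the strong maximum principle, or by the Hopf lemma at a boundary point, $f\equiv a$ near that point.

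\emph{Step 3: conclusion.} Let $C=S\cap\{\tau>0\}$, which is connected, and put
\[
Y=\{q\in M:\ \psi(q)\in C,\ q=\bar\sigma(\psi(q))\}.
\]
By \eqref{inside}, \eqref{contact} and Step 2, $Y$ is a nonempty open subset of $\inte M$. The map $\psi$ is injective on $Y$. Its image is open in $C$, and it is closed in $C$ because $M$ is compact. Hence $\psi:Y\to C$ is a diffeomorphism, with inverse $\bar\sigma$.

If $C=S$, then $Y$ would be a closed component of $M$, which is impossible. So $S\cap P\neq\emptyset$. For $x\in S\cap P$, the point $\bar\sigma(x)=x$ belongs both to $D$ and to $\overline Y\subset M$. Therefore
\[
S\cap P\subset\Gamma\cap\overline B\subset\partial B .
\]
This forces $s_0=0$ and $S\cap P=\partial B$. Since $\Gamma$ is connected, $\Gamma=\partial B$. Finally, $\overline Y=\bar\sigma(\overline C)=Y\cup\partial M$. So $Y$ is open and closed in $\inte M$, and $Y=\inte M$.
\end{proof}

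Lemma~\ref{elliptic} and case (i) of the proposition give the following estimate.

\begin{theorem}\label{inradius}
Let $\psi:M^n\to\Q$, $n\geq2$, $c\leq0$, be a compact connected immersed hypersurface with base $D$ and $R\geq n(n-1)$. Then the inradius of $D$ is at most $a$. Equality holds only if $\psi$ is an embedding onto a hemisphere of a geodesic sphere of radius $a$.
\end{theorem}

\section{Rigidity for hypersurfaces in Euclidean and hyperbolic spaces}

We no longer assume that the boundary is planar. The boundary of a geodesic ball of radius $\varrho$ in $\mathbb S^n$ is a round sphere of radius $\sin\varrho$, with shape operator $\cot\varrho\,I$. For $\varrho\leq\pi/2$ these intrinsic data determine the hypersurface.

\begin{theorem}\label{minoo}
Let $M^n$, $n\geq3$, be a compact connected Riemannian manifold with $R\geq n(n-1)$, and let $0<\varrho\leq\pi/2$. Assume that $\partial M$ is isometric to the round $(n-1)$-sphere of radius $\sin\varrho$, and that its outward conormal satisfies $\nabla_v\nu=\cot\varrho\;v$ for all $v$ tangent to $\partial M$. Then every isometric immersion $\psi:M\to\Q$, $c\leq0$, is an embedding onto a cap of intrinsic radius $\varrho$ in a geodesic sphere of curvature one.
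\end{theorem}

\begin{proof}
Choose $N$ as in Lemma~\ref{elliptic}. For $v$ tangent to $\partial M$, write
\[
Av=A'v+\omega(v)\nu,\qquad A'v\in T\partial M .
\]
Combine the Gauss equations of $\partial M\subset M$ and of $\psi$. On each $2$-plane $\Pi$ tangent to $\partial M$, the determinant of the form $\g{A'\cdot}{\cdot}$ is
\begin{equation}\label{det}
{\det}_\Pi A'=\frac1{\sin^2\varrho}-\cot^2\varrho-c=\lambda^2 .
\end{equation}
So $A'$ is definite. It is positive, because $\tr A'=\g{T_1\nu}\nu>0$.

The second fundamental form of $\partial M\subset M$ is parallel. By its Codazzi equation, the curvature tensor of $M$ vanishes on $(v,w,y,\nu)$ whenever $v,w,y$ are tangent to $\partial M$. By the Gauss equation of $\psi$, this says that
\[
\omega(w)A'v=\omega(v)A'w .
\]
Since $A'$ is invertible and $n-1\geq2$, we get $\omega=0$.

We claim that $A'=\lambda I$. If $n\geq4$, this follows from \eqref{det}, as any two eigenvalues of $A'$ have product $\lambda^2$. If $n=3$, the Codazzi equation of $\psi$ and $\omega=0$ show that $A'$ is a Codazzi tensor on $\partial M$. By \eqref{det} and Bonnet's theorem, $A'/(\lambda\sin\varrho)$ is the shape operator of an isometric immersion of the round sphere $\partial M$ into $\mathbb R^3$. By Liebmann's theorem such an immersion is umbilical, and the claim follows.

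Along $\partial M$ we now have
\[
\nb_vN=\lambda v,\qquad \nb_v\nu=\cot\varrho\;v .
\]
The first equation shows that $p=\exp_\psi(-aN)$ is constant on $\partial M$. Thus $\psi(\partial M)$ lies in the sphere $S$ of radius $a$ about $p$, and $N$ is the outward normal of $S$ there. The two equations together show that the nonzero field $\xi=\cot\varrho\;N-\lambda\nu$ is parallel along $\partial M$. As it is normal to $\partial M$, it is a constant vector in $\Rn$, or in the hyperboloid model when $c<0$. Hence $\psi(\partial M)$ lies in a totally geodesic hyperplane $P$ orthogonal to $\xi$. So $\psi:\partial M\to S\cap P$ is a covering of a simply connected sphere, and therefore a diffeomorphism.

Consequently $M$ has as base the ball of $P$ bounded by $S\cap P$. Since $\g{-\nu}\xi=\lambda>0$, the hypersurface leaves $P$ on the side to which $\xi$ points. Since $\g{-N}\xi=-\cot\varrho\leq0$, the center $p$ lies on $P$ if $\varrho=\pi/2$, and on the opposite side otherwise. Thus $S=\partial K_0$, and case (i) or case (ii) of Proposition~\ref{comparison} applies. The resulting cap is at most a hemisphere and its boundary has radius $\sin\varrho$, so its intrinsic radius is $\varrho$.
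\end{proof}

Taking $\varrho=\pi/2$, and using Toponogov's theorem \cite{To} when $n=2$, we obtain the following.

\begin{corollary}\label{corminoo}
Min-Oo's conjecture holds for every manifold $M^n$, $n\geq2$, that admits an isometric immersion into Euclidean or hyperbolic space of dimension $n+1$.
\end{corollary}

\section{Totally geodesic versus mean convex boundary}

The following construction is an extrinsic version of the second order perturbation of Brendle, Marques and Neves \cite{BMN}, who also use a function with the properties \eqref{zeta} below. To keep the boundary exactly isometric to $\mathbb S^{n-1}$, we bend the hyperplane that contains it.

\begin{theorem}\label{example}
For every $n\geq3$ there are embeddings $\psi_\varepsilon:\mathbb S^n_+\to\Rn$, converging smoothly to the inclusion as $\varepsilon\to0^+$, such that $A>0$ and $R>n(n-1)$ everywhere, and such that the boundary is isometric to $\mathbb S^{n-1}$ and has positive mean curvature in the induced metric.
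\end{theorem}

\begin{proof}
Put $m=n-1\geq2$. Use coordinates $(y,s,t)\in\mathbb R^{n-1}\times\mathbb R\times\mathbb R$, so that $\mathbb S^n_+$ is given by $t\geq0$ and its boundary is $\mathbb S^m$. We first find a polynomial $\zeta(s)$ such that, on $\mathbb S^m$,
\begin{equation}\label{zeta}
\Delta\zeta+m\zeta>0,\qquad
\mathcal Q:=\int_{\mathbb S^m}\bigl(|\nabla\zeta|^2-m\zeta^2\bigr)>0 .
\end{equation}
For this computation, normalize the measure of $\mathbb S^m$ to have mass one. Let $\chi$ be the multiple of $(1+s^2)^k$ with integral one. The operator $\Delta+m$ is injective on even functions, and it preserves the even polynomials in $s$ of degree at most $2k$. So there is such a polynomial $\zeta$ with $\Delta\zeta+m\zeta=\chi>0$. If $\chi_l$ is the component of $\chi$ in the spherical harmonics of degree $l$, then
\[
\mathcal Q=-\frac1m+\sum_{l\geq2}\frac{\|\chi_l\|^2}{(l-1)(l+m)} .
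\]
The harmonic $(m+1)s^2-1$ has squared norm $2m/(m+3)$. Its inner product with $\chi$ tends to $m$ as $k\to\infty$, because $\chi$ concentrates at $s=\pm1$. Hence
\[
\liminf_{k\to\infty}\mathcal Q\geq-\frac1m+\frac{m(m+3)}{2(m+2)}>0,
\]
and \eqref{zeta} holds for large $k$.

For small $\varepsilon$, the map
\[
\beta_\varepsilon(y,s)=\Bigl(y,\ \int_0^s\sqrt{1-\varepsilon^2\zeta'(v)^2}\,dv,\ \varepsilon\zeta(s)\Bigr)
\]
is an isometric embedding of the slab $|s|\leq1$ of $\mathbb R^n$ into $\Rn$. In particular, it embeds $\mathbb S^m$ isometrically. Put $F(s)=\int_0^s\zeta'(v)^2\,dv$. On $\mathbb S^m$,
\[
|\beta_\varepsilon|=1+\varepsilon^2w_0+O(\varepsilon^4),\qquad
w_0=\tfrac12\bigl(\zeta^2-sF\bigr).
\]
Since $\Delta s=-ms$, we have $m\int sF=\int F'|\nabla s|^2=\int|\nabla\zeta|^2$. So $\int_{\mathbb S^m}w_0<0$ by \eqref{zeta}.

The Dirichlet kernel of $\Delta+n$ on $\mathbb S^n_+$ is spanned by $t$. By the Fredholm alternative and Green's formula, the problem
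\[
\Delta w+nw=-\delta\ \ \text{on }\mathbb S^n_+,\qquad w=w_0\ \ \text{on }\mathbb S^m
\]
has a smooth solution if the constant $\delta$ satisfies $\delta\int_{\mathbb S^n_+}t=-\int_{\mathbb S^m}w_0$, for the Riemannian measures. This $\delta$ is positive.

Extend $\beta_\varepsilon/|\beta_\varepsilon|$ from $\mathbb S^m$ to a smooth family of embeddings $\Phi_\varepsilon:\mathbb S^n_+\to\mathbb S^n$, with $\Phi_0$ the inclusion. Extend $|\beta_\varepsilon|$ to a smooth family of functions $\rho_\varepsilon=1+\varepsilon^2w+O(\varepsilon^4)$. Set $\psi_\varepsilon=\rho_\varepsilon\Phi_\varepsilon$. This is an embedding which equals $\beta_\varepsilon$ on the boundary, so its boundary is isometric to $\mathbb S^m$. Its image is a radial graph over a domain of $\mathbb S^n$, with shape operator
\[
A=I-\varepsilon^2(\nabla^2w+wI)+O(\varepsilon^3).
\]
Hence $A>0$ for small $\varepsilon$, and
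\[
R=(\tr A)^2-|A|^2=n(n-1)+2(n-1)\delta\,\varepsilon^2+O(\varepsilon^3)>n(n-1).
\]
Finally, the induced metric differs by $O(\varepsilon^2)$ from the pullback of the round metric by $\Phi_\varepsilon$. At $\varepsilon=0$, the family $\Phi_\varepsilon$ moves the equator with velocity $-\zeta\nu$. By the first variation formula, the trace of the shape operator of the boundary is $\varepsilon(\Delta\zeta+m\zeta)+O(\varepsilon^2)$. By \eqref{zeta}, it is positive for small $\varepsilon>0$.
\end{proof}

\end{document}
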